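\documentclass{amsproc}
\usepackage{amsmath,amssymb}
\newcommand{\A}{\mathbb{A}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Mp}{\widetilde{\mathrm{SL}}_2}
\newcommand{\tpi}{\widetilde{\pi}}
\newcommand{\tphi}{\widetilde{\varphi}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\Ad}{\mathrm{Ad}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title[The Waldspurger Formula over Global Fields]{On the Waldspurger Formula over Arbitrary Global Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Waldspurger formula of Baruch--Mao and Chai--Qi is extended from number fields to all global fields. The main case is that of characteristic two, where there is no metaplectic group. Its role is taken by the inner forms of $\PGL_2$, with Fourier coefficients formed along the multiplicative group of the inseparable quadratic extension. As an application, the metaplectic Ramanujan conjecture is proved over every global function field, with no condition on the ramification or on the index of the coefficient.
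\end{abstract}

\maketitle

\section{Introduction}

\subsection{Backgrounds}

Waldspurger \cite{W81} discovered that the squares of the Fourier coefficients of a form of half-integral weight are central values of quadratic twists of its Shimura lift. Baruch and Mao \cite{BM} turned this into an exact identity for arbitrary cuspidal representations over totally real fields. Chai and Qi \cite{CQ} proved the identity over all number fields, by means of a Bessel identity over $\mathbb{C}$. A closely related period formula over number fields is due to Qiu \cite{Qiu}, and formulae in higher rank to Lapid and Mao \cite{LM}.

The formula converts bounds for twisted $L$-values into bounds for Fourier coefficients. In the normalization where the metaplectic Ramanujan conjecture predicts the exponent $0$, Chai and Qi obtain $3/16+\theta/8$, with $\theta$ an exponent toward the Ramanujan conjecture for $\GL_2$. Nelson's Weyl-type bound \cite{Nel} has since lowered this to $1/6$.

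In positive characteristic, Altu\u g and Tsimerman \cite{AT} proved a Waldspurger formula and the metaplectic Ramanujan conjecture for rational function fields of odd characteristic, under restrictions on the ramification.

\subsection{Motivation}

Our aim is to remove every hypothesis on the ground field $F$ from the formula of \cite{CQ}. In odd characteristic this can be done by adapting known methods, and we give a short proof.

In characteristic two even the statement has to be found, and we know of no earlier result. The group $\SL_2(F_v)$ has no nontrivial topological double cover. Quadratic characters are indexed by Artin--Schreier classes rather than square classes, and there are infinitely many of them at each place.

What one has instead is the field $K=F^{1/2}$. It is quadratic over $F$, and it embeds in every quaternion algebra $B$. The group
\[
T=K^\times/F^\times\subset B^\times/F^\times
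\]
is unipotent, and the norm identifies $T(F)\backslash T(\A)$ with $\A^\times/F^\times\A^{\times2}$. So the Fourier expansion of an automorphic form along $T$ is indexed precisely by the quadratic characters of $F$. We shall show that this expansion obeys Waldspurger's formula, with the same constant as over number fields.

\subsection{The formula of Waldspurger over arbitrary global fields}

The two settings correspond as follows. Here $\nu$ is the reduced norm and $\pi^B$ is the Jacquet--Langlands transfer.
\[
\begin{array}{l|c|c}
 & \operatorname{char}F\neq2 & \operatorname{char}F=2\\ \hline
\text{group} & \Mp & B^\times/F^\times\\
\text{unipotent subgroup} & N & T\\
\text{equation defining }\chi_D & X^2=D,\ D\in F^\times & X^2+X=D,\ D\in F\\
\text{character }\xi_D & \psi^D & \chi_D\circ\nu\\
\Theta(\pi,\xi_D) & \text{theta lift for }\psi^D & \pi^B\otimes(\chi_D\circ\nu)
\end{array}
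\]
In the last entry, $B$ is ramified exactly where $\epsilon(\pi_v,1/2)=-1$.

\begin{thm}\label{thm:main}
Let $F$ be any global field. Let $\pi$ be an irreducible cuspidal representation of $\PGL_2(\A)$ with $L(\pi,1/2)\neq0$, and let $\tpi=\Theta(\pi,\xi_D)$. For any finite set $S$ of places containing the bad ones,
\[
d_\pi(S,\psi)^2\,L^S(\pi,1/2)=d_{\tpi}(S,\xi_D)^2 .
\]
\end{thm}

The two constants are the normalized Fourier coefficients of \S\ref{sec:const}. For number fields this is \cite[Theorem 1.1]{CQ}. All the remaining cases are contained in Theorem \ref{thm:basic}. Theorem \ref{thm:twist} gives the formula in characteristic two for all quadratic twists at once.

Here is an example. Let $F$ be the function field of a curve $X$ in characteristic two, with absolute Frobenius $\mathrm{Fr}$. Suppose that $\pi$ and the quadratic character $\chi$ are everywhere unramified, and view the spherical vector $\varphi\in\pi$ as a function on vector bundles of rank two. With $\mathcal{P}=\mathrm{Pic}(X)/2\,\mathrm{Pic}(X)$, the formula reads
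\begin{equation}\label{eq:example}
\bigg|\frac{2}{|\mathcal{P}|}\sum_{\mathcal{L}\in\mathcal{P}}\chi(\mathcal{L})\,\varphi(\mathrm{Fr}_*\mathcal{L})\bigg|^2
=\frac{\zeta_F(2)\,L(\pi\otimes\chi,1/2)}{2\,L(\pi,\Ad,1)}\,\|\varphi\|^2 .
\end{equation}

Some remarks on the sources of the proof are in order. In characteristic two we start from the Shimizu lift \cite{Shi}, as Waldspurger does for toric periods \cite{W85}. His argument rests on the decomposition $B=K\oplus K^\perp$ and the Siegel--Weil formula. These are not available, because $K^\perp=K$ for us. They are replaced by the summation formula of Proposition \ref{prop:key}, which is the main new point. The outcome is a comparison with Hecke periods, in the spirit of Jacquet's relative trace formula \cite{Jac}. In odd characteristic we use Waldspurger's two unfoldings \cite{W80} to derive the inner product formula of Rallis \cite{Ral}. This part is close in method to \cite{Qiu} and \cite{GW}.

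\subsection{The metaplectic Ramanujan conjecture}

Let $C(\chi)$ be the norm of the conductor of $\chi$, and let $W^D_{\tphi}$ be the $\xi_D$-Fourier coefficient of $\tphi$.

\begin{thm}\label{thm:ram}
Let $F$ be a global function field and let $\varepsilon>0$.

{\rm(1).} In odd characteristic, let $\tphi$ belong to an irreducible genuine cuspidal representation of $\Mp(\A)$ orthogonal to the unary theta series. Then, for all $D\in F^\times$ and all $g$,
\[
W^D_{\tphi}(g)\ll_{\tphi,\varepsilon}C(\chi_D)^{-1/2+\varepsilon}.
\]

{\rm(2).} In characteristic two, let $\tphi\in\pi^B$, with $\pi$ cuspidal and $B$ any quaternion algebra. Then, for all $D\in F$ and all $g$,
\[
W^D_{\tphi}(g)\ll_{\tphi,\varepsilon}C(\chi_D)^{-1/4+\varepsilon}.
\]
\end{thm}

Part (1) is the bound of \cite[Conjecture 8.1]{CQ}, in a form that does not require $D$ to be square-free. Both exponents express square-root cancellation. They differ because in characteristic two a modulus $\mathfrak{n}^2$ carries about $\mathrm{N}\mathfrak{n}$ quadratic characters. The proof uses the Riemann hypothesis over function fields. We do not improve Nelson's exponent over number fields.

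\subsection{Structure of the paper}

The constants are defined in \S\ref{sec:const}, and the correspondence is set up in \S\ref{sec:corr}. The formulae are stated in \S\ref{sec:formula}. The global and local identities behind them occupy \S\ref{sec:global} and \S\ref{sec:local}, and the proofs are completed in \S\ref{sec:proofs}. Theorem \ref{thm:ram} is proved in \S\ref{sec:ram}.

\subsection*{Notation}

From now on $F$ is a global function field. At a place $v$ we write $O_v$, $\mathfrak{p}_v$, $\varpi_v$, $q_v$ with their usual meanings, and we drop $v$ in local arguments. Fix a nontrivial character $\psi$ of $\A/F$, and put $\psi^D(x)=\psi(Dx)$. For a nonempty finite set $S$ of places, $F_S=\prod_{v\in S}F_v$.

\subsubsection*{Groups}
Let $G=\PGL_2$, with diagonal torus $A$. Put $[G]=G(F)\backslash G(\A)$, and likewise for other groups. Let $n(b)\in N$ and $n^-(c)$ be the upper and lower unipotent matrices. Let $t(a)=\mathrm{diag}(a,1)$, $s(a)=\mathrm{diag}(a,a^{-1})$ and $w=\big(\begin{smallmatrix}&1\\-1&\end{smallmatrix}\big)$. For a quaternion algebra $B$, let $H=B^\times/F^\times$, let $B^1$ be the kernel of $\nu$, and let $\epsilon(B_v)=\pm1$ be the Hasse invariant.

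\subsubsection*{Measures}
On $F_v$ and $B_v$ we take self-dual measures, and we set $d^\times a=da/|a|$. On $G(F_v)$ we use $d^\times a\,dc\,db$ in the coordinates $t(a)n^-(c)n(b)$. On $N\backslash\SL_2(F_v)=F_v^2\smallsetminus\{0\}$ we use the additive measure. The measure $d^1x$ on the fibre $\nu(x)=a$ is defined by $|\nu(x)|^{-2}dx=d^1x\,d^\times a$.

The products of these measures are Tamagawa measures. Thus $[G]$ has volume $2$, and $[\SL_2]$ and $[B^1]$ have volume $1$ \cite{Weil}. At a good place the maximal compact subgroups have volume $\zeta_v(2)^{-1}$. We give each of $[H]$, $[T]$ and $T(F_v)$ the volume $2$.

\subsubsection*{Representations}
Throughout, $\pi$ is an irreducible cuspidal representation of $G(\A)$, and $W_\varphi$ is the $\psi$-Whittaker function of $\varphi$. We write $\epsilon(\pi_v)$ for $\epsilon(\pi_v,1/2)$. The set $S$ always contains the places where $\psi$, $\pi$ or $B$ is ramified. The space of vectors that are spherical outside $S$ is denoted by $V^S_\pi$.

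Two standard facts will be used repeatedly. Cusp forms have compact support. A smooth function on $[G]$ whose Whittaker function vanishes is invariant under $\SL_2(\A)$, and is therefore orthogonal to all cusp forms.

\section{Definition of the Two Constants}\label{sec:const}

\subsection{The constant $d_\pi(S,\psi)$}

This is the positive number for which
\begin{equation}\label{eq:dpi}
\int_{F_S^\times}W_\varphi(t(a))\overline{W_{\varphi'}(t(a))}\,d^\times a=d_\pi(S,\psi)^2\langle\varphi,\varphi'\rangle,\qquad\varphi,\varphi'\in V_\pi^S .
\end{equation}
It does not change if $\pi$ is twisted by a quadratic character unramified outside $S$, or if $\psi$ is replaced by $\psi^D$ for an $S$-unit $D$.

We also record Hecke's integral in the form we need. Let $u=\prod u_v\in C_c^\infty(A(\A)\backslash G(\A))$, where $u_v$ is the indicator function of $A(F_v)G(O_v)$ for $v\notin S$. Then
\begin{equation}\label{eq:hecke}
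\int_{A(F)\backslash G(\A)}u\,\overline{\varphi}\,dg=\frac{L^S(\pi,1/2)}{\zeta^S(2)}\int_{G(F_S)}u\,\overline{W_\varphi}\,dg,\qquad\varphi\in V_\pi^S .
\end{equation}
The local integral $Z(W)=\int W(t(a))\,d^\times a$ converges absolutely. The local functional equation gives $Z(\pi_v(w)W)=\epsilon(\pi_v)Z(W)$.

\subsection{The constant $d_{\tpi}(S,\xi_D)$}

Let $U$ stand for $N$ in odd characteristic and for $T$ in characteristic two. For $\tphi\in\tpi$ put
\[
W^D_{\tphi}(g)=\int_{[U]}\tphi(ug)\overline{\xi_D(u)}\,du,\qquad
m_S(\tphi,D)=\int_{U(F_S)}\langle\tpi(u)\tphi,\tphi\rangle\overline{\xi_D(u)}\,du .
\]
We write $m_v$ for the local analogue of $m_S$.

In characteristic two, $U(F_S)$ is compact. In odd characteristic the second integral is understood as follows. The Fourier transform of $b\mapsto\langle\tpi(n(b))\tphi,\tphi\rangle$ is a positive measure on $F_S$ of mass $\|\tphi\|^2$. It is invariant under an open subgroup of $F_S^\times$. So it has a locally constant density on $F_S^\times$, and $m_S(\tphi,D)$ is the value of this density at $D$.

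The constant $d_{\tpi}(S,\xi_D)\geq0$ is defined by
\begin{equation}\label{eq:dtpi}
|W^D_{\tphi}(1)|^2=d_{\tpi}(S,\xi_D)^2\,m_S(\tphi,D),\qquad\tphi\in V_{\tpi}^S .
\end{equation}
In the situation of Theorem \ref{thm:basic}, the proof will show that this proportionality holds and that neither side vanishes identically. In odd characteristic, a decomposition of $F_v^\times$ into square classes shows that \eqref{eq:dtpi} is the normalization of \cite{BM,CQ} when $D$ is an $S$-unit.

\section{The Shimura--Waldspurger Correspondence}\label{sec:corr}

\subsection{Odd characteristic}\label{sec:odd}

Note that $|2|_v=1$ for all $v$. Let $V$ be the space of matrices $x=\big(\begin{smallmatrix}u&y\\y'&-u\end{smallmatrix}\big)$, with the form $Q(x)=u^2+yy'$. Put $\delta=\mathrm{diag}(1,-1)$. In the Weil representation $\omega$ of $\Mp\times G$ on the Schwartz space of $V$, the element $n(b)\in\Mp$ multiplies by $\psi(bQ(x))$, and $\omega(h)\Phi(x)=\Phi(h^{-1}xh)$ for $h\in G$. Let $\theta_\Phi(g,h)$ be the theta kernel, and put
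\[
\theta(\Phi,\varphi)=\int_{[G]}\theta_\Phi(\cdot,h)\overline{\varphi(h)}\,dh,\qquad
\theta^*(\Phi,\tphi)=\int_{[\SL_2]}\theta_\Phi(g,\cdot)\overline{\tphi(g)}\,dg .
\]
Then $\langle\theta(\Phi,\varphi),\tphi\rangle=\langle\theta^*(\Phi,\tphi),\varphi\rangle$. The forms $\theta(\Phi,\varphi)$ with $\varphi\in\pi$ span $\Theta(\pi,\psi)$. They are cuspidal, since $\varphi$ has zero period over the stabilizer of any isotropic vector. By Howe duality, which holds in characteristic not two \cite{GT}, a nonzero cuspidal lift of an irreducible representation is irreducible.

We recall the two unfoldings of \cite{W80}. Call $(\Phi,\varphi)$ \emph{standard} if $\varphi\in V_\pi^S$ and $\Phi_v=1_{V(O_v)}$ for $v\notin S$. The quadric $Q=1$ is the orbit $A\backslash G$ of $\delta$. So \eqref{eq:hecke} gives, for standard data,
\begin{equation}\label{eq:unf1}
W^1_{\theta(\Phi,\varphi)}(1)=\frac{L^S(\pi,1/2)}{\zeta^S(2)}\int_{G(F_S)}\omega(h)\Phi(\delta)\overline{W_\varphi(h)}\,dh .
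\end{equation}

Next let $\widehat\Phi(u;y',y^*)=\int\Phi(x)\psi(yy^*)\,dy$. In this model $\Mp$ acts on $u$ by the unary Weil representation, and linearly on the row $(y',y^*)$. Put $\mu_u(\Phi)=\widehat\Phi(u;0,-1/2)$. This functional transforms by $\psi(bu)$ under $n(b)\in G$, and by $\psi(bu^2)$ under $n(b)\in\Mp$.

By Poisson summation, $\theta_\Phi(g,h)$ is the sum of two terms. One is a unary theta series in $g$, left $N(\A)$-invariant in $h$. The other is
\[
\sum_{\gamma\in N(F)\backslash\SL_2(F)}\ \sum_{u\in F}\mu_u(\omega(\gamma g,h)\Phi).
\]
Hence, for a cusp form $\tphi$,
\begin{equation}\label{eq:unf2}
W_{\theta^*(\Phi,\tphi)}(h)=\int_{N(\A)\backslash\SL_2(\A)}\mu_1(\omega(g,h)\Phi)\overline{W^1_{\tphi}(g)}\,dg .
\end{equation}
Moreover, $\theta^*(\Phi,\tphi)$ is cuspidal if $\tphi$ is orthogonal to the unary theta series.

We have $|\mu_u(\omega(s(a))\Phi)|=|a|^{1/2}|\widehat\Phi(au;0,-1/2a)|$. So for $u\neq0$ the function $g\mapsto\mu_u(\omega(g)\Phi)$ has compact support modulo $N$. For $u=1$ and unramified data the support lies over $N\cdot\SL_2(O_v)$. Taking $\widehat\Phi$ supported away from $(y',y^*)=0$, one sees that every genuine smooth $\psi$-Whittaker function of compact support modulo $N$ has the form $\mu_1(\omega(g)\Phi)$.

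\subsection{Characteristic two}\label{sec:two}

Fix a nonsquare $z\in F$. Since $[F:F^2]=2$, we have $K=F(i)$ with $i^2=z$. Since $dz\neq0$, the algebra $K_v=K\otimes F_v$ is the field $F_v^{1/2}$ for every $v$. The norm $\nu(k)=k^2$ gives ring isomorphisms $K\to F$, $K_v\to F_v$ and $\A_K\to\A$. We denote their inverses by $a\mapsto\sqrt a$, and use them to transport measures. In particular
\[
T(F_v)\cong F_v^\times/F_v^{\times2},\qquad[T]\cong\A^\times/F^\times\A^{\times2},
\]
and these groups are compact.

By class field theory, the characters of $[T]$ are the $\xi_D=\chi_D\circ\nu$. We have $\chi_D=1$ if and only if $D\in\wp(F)=\{b+b^2:b\in F\}$. Schmid's formula \cite[XIV, \S5]{Ser} states that
\begin{equation}\label{eq:schmid}
\chi_D(y)=\prod_v(-1)^{\operatorname{Tr}\Res_v(D\,dy/y)},
\end{equation}
where $\operatorname{Tr}$ is the trace to $\mathbb{F}_2$.

Every quaternion algebra $B$ contains $K$. This is clear if $B$ is split. A division algebra contains a noncentral element of trace zero, and such an element generates $K$. We fix an embedding. For $v\notin S$ we fix a maximal order $\OO_v\supset O_{K_v}$ of $B_v$, almost all of them coming from one global lattice. ``Spherical'' refers to $\OO_v^\times$.

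We use the Jacquet--Langlands correspondence and strong multiplicity one for $H$; see \cite{JL}, and \cite{BR} for positive characteristic. The transfer $\pi^B$ exists if and only if $\pi_v$ is square-integrable wherever $B$ is ramified.

Suppose that $L(\pi,1/2)\neq0$. Then $\prod_v\epsilon(\pi_v)=1$, so there is an algebra $B$ with $\epsilon(B_v)=\epsilon(\pi_v)$ for all $v$. A principal series has root number $1$, because $-1=1$ in $F_v$. Therefore $\pi^B$ exists, and $\Theta(\pi,\xi_D)=\pi^B\otimes(\chi_D\circ\nu)$ is well defined.

The next lemma replaces the uniqueness of Whittaker models.

\begin{lem}\label{lem:gelfand}
An irreducible unitary representation of $H(F_v)$ has at most one line of $T(F_v)$-invariant vectors.
\end{lem}

\begin{proof}
Let $x\in B_v^\times$. Since $\dim K_v=2$, there is $\tau\in K_v^\times$ with $\tr(x\tau)=0$. As $\bar\tau=\tau$, this says that $x\tau=\tau\bar x$. So $x^{-1}\in TxT$ in $H(F_v)$, and Gelfand's criterion applies to the compact subgroup $T(F_v)$.
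\end{proof}

\section{The Formula of Waldspurger}\label{sec:formula}

\subsection{The basic formula}

\begin{thm}\label{thm:basic}
Let $F$ be a global function field. Suppose that $L(\pi,1/2)\neq0$, and let $\tpi=\Theta(\pi,\xi_D)$. Let $S$ be a nonempty finite set of places outside which $\pi$ and $\psi$ are unramified. Assume also that $\psi^D$ (in odd characteristic) or $\chi_D$ (in characteristic two) is unramified outside $S$. Then
\[
d_\pi(S,\psi)^2\,L^S(\pi,1/2)=d_{\tpi}(S,\xi_D)^2 .
\]
\end{thm}

\subsection{The formula for twisted central values in characteristic two}

For $v\notin S$, identify $B_v$ with $\mathrm{End}_{F_v}(K_v)$ in such a way that $K_v$ acts by multiplication and $\OO_v=\mathrm{End}(O_{K_v})$. For $n\geq0$ choose $g_n\in B_v^\times$ carrying $O_{K_v}$ to the order
\[
R_n=O_v+\varpi_v^nO_{K_v},
\]
with $g_0=1$. The conductor exponent of $\chi_D$ at $v$ is an even number $2n_v$; see \S\ref{sec:unr}. Put
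\[
g_D=(g_{n_v})_{v\notin S},\qquad C^S(\chi_D)=\prod_{v\notin S}q_v^{2n_v}.
\]

\begin{thm}\label{thm:twist}
Let $\operatorname{char}F=2$. Let $B$ be any quaternion algebra for which $\pi^B$ exists, and let $D\in F$. If $\epsilon(\pi_v\otimes\chi_D)\neq\epsilon(B_v)$ for some $v$, then $W^D_{\tphi}=0$ for all $\tphi\in\pi^B$. Otherwise, for all $\tphi\in V^S_{\pi^B}$,
\[
|W^D_{\tphi}(g_D)|^2=d_\pi(S,\psi)^2\,\frac{L^S(\pi\otimes\chi_D,1/2)}{C^S(\chi_D)^{1/2}}\,m_S(\tphi,D).
\]
\end{thm}

Here $S$ does not depend on $D$. The finitely many representations $\pi^B$ thus play the part of a Waldspurger packet. Over number fields a packet exists only if some twist of $\pi$ has nonzero central value. In characteristic two this condition always holds.

\begin{cor}\label{cor:nonvan}
Let $\operatorname{char}F=2$. For every $\pi$ there are infinitely many quadratic characters $\chi$ with $L(\pi\otimes\chi,1/2)\neq0$.
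\end{cor}

\section{Two Global Identities in Characteristic Two}\label{sec:global}

In this section $\operatorname{char}F=2$.

\subsection{The Weil representation}

In every characteristic, $\SL_2(F_v)$ acts on the Schwartz space of $B_v$ by
\begin{gather*}
\omega(n(b))\Phi(x)=\psi(b\nu(x))\Phi(x),\qquad\omega(s(a))\Phi(x)=|a|^2\Phi(ax),\\
\omega(w)\Phi(x)=\epsilon(B_v)\int_{B_v}\Phi(y)\psi(\tr(y\bar x))\,dy ;
\end{gather*}
see \cite[Proposition 1.3]{JL}. As usual, this action extends to the group of triples $(g,h_1,h_2)\in\GL_2\times B^\times\times B^\times$ with $\det g=\nu(h_1)/\nu(h_2)$, by
\[
\omega(t(a),h_1,h_2)\Phi(x)=|a|\,\Phi(ah_1^{-1}xh_2).
\]
Globally, $\theta_\Phi(g,h_1,h_2)=\sum_{x\in B}\omega(g,h_1,h_2)\Phi(x)$ is left invariant under rational triples.

Since $a\mapsto\sqrt a$ is multiplicative, $\rho(g)=\omega(g,\sqrt{\det g},1)$ is a representation of $\GL_2$. It is trivial on the centre, and $\rho(t(a))\Phi(x)=|a|\Phi(\sqrt a\,x)$.

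\subsection{A summation formula}

\begin{lem}\label{lem:c}
There is an additive bijection $c:B/K\to F$, extending to topological isomorphisms $B_v/K_v\to F_v$ and $B_\A/\A_K\to\A$, with the following properties.

{\rm(1).} Locally and ad\`elically, $\psi(\tr(xk))=\psi(c(x)\nu(k))$ for $x$ in $B$ and $k$ in $K$.

{\rm(2).} For $x\in B$ and $\tau\in\A_K^\times$, the element $\tau^{-1}x\tau-x$ lies in $\A_K$, and
\[
\psi\big(a\,\nu(\tau^{-1}x\tau-x)\big)=\chi_{ac(x)}(\nu(\tau)),\qquad a\in F.
\]
\end{lem}

\begin{proof}
If $c$ works for $\psi$, then $Ec$ works for $\psi^E$. So we may take
\[
\psi(f)=\prod_v(-1)^{\operatorname{Tr}\Res_v(f\,dz)}.
\]
We have $\Res(f^2dz)=\Res d(f^2z)=0$. The rule $\Res(f^2dz/z)=\Res(f\,dz/z)^2$ gives $\Res(zf^2dz)=\Res(f\,dz)^2$. Hence
\begin{equation}\label{eq:cartier}
\psi(f_1^2+zf_2^2)=\psi(f_2).
\end{equation}

Put $r=\tr(x)$ and $r'=\tr(xi)$, and define $c(x)=r'^2+zr^2$. The trace form is nondegenerate on $B$ and vanishes on $K\times K$. So $x\mapsto(r,r')$ identifies $B/K$ with $F\oplus F$, and $c$ is bijective.

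For $k=\alpha+\beta i$ we have $\tr(xk)=r\alpha+r'\beta$ and
\[
c(x)\nu(k)=(r'\alpha+zr\beta)^2+z(r\alpha+r'\beta)^2 .
\]
Now (1) follows from \eqref{eq:cartier}.

Since $\bar x=x+r$, we have $xi+ix=r'+ri$. For $\tau=\alpha+\beta i$ this gives
\[
\tau^{-1}x\tau-x=\tau^{-1}\beta(r'+ri).
\]
The norm of this element is $c(x)\beta^2/y$, where $y=\nu(\tau)=\alpha^2+z\beta^2$. Since $dy=\beta^2dz$, statement (2) follows from \eqref{eq:schmid}.
\end{proof}

Define, locally and globally, the functional $\ell(\Phi)=\int\Phi(k)\,dk$, the integral being over $K_v$ or $\A_K$. Let $x_c$ denote any element with $c(x_c)=c$.

\begin{lem}\label{lem:ell}
At each place, $\ell\circ\rho(t(a))=\ell$ and $\ell\circ\rho(w)=\epsilon(B_v)\ell$. The self-dual measure on $B_v$ is $dk\,dc$, and
\begin{equation}\label{eq:ell}
\ell\big(\rho(n^-(c)n(b))\Phi\big)=\psi(b\nu(x_c))\int_{K_v}\Phi(x_c+k)\,\psi\big((b+b^2c)\nu(k)\big)\,dk .
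\end{equation}
\end{lem}

\begin{proof}
The first assertion is a change of variables. Write $dx=C\,dk\,dc$ with $C>0$. By Lemma \ref{lem:c}(1) and Fourier inversion,
\[
\ell(\rho(n(c)w)\Phi)=\epsilon(B_v)\,C\int_{K_v}\Phi(x_c+k)\,dk .
\]
Take $c=0$. Since $w^2=1$, we get $C=1$ and the assertion about $w$.

Since $n^-(c)=wn(c)w$, it follows that $\ell(\rho(n^-(c))\Phi)=\int\Phi(x_c+k)\,dk$. Apply this to $\rho(n(b))\Phi$. We have $\nu(x_c+k)=\nu(x_c)+\nu(k)+\tr(x_ck)$, and $\psi(b\tr(x_ck))=\psi(b^2c\,\nu(k))$ by Lemma \ref{lem:c}(1). This gives \eqref{eq:ell}.
\end{proof}

\begin{prop}\label{prop:key}
For every Schwartz function $\Phi$ on $B_\A$,
\[
\int_{[T]}\sum_{x\in B}\Phi(\tau^{-1}x\tau)\,d\tau=\sum_{\gamma\in A(F)\backslash G(F)}\ell(\rho(\gamma)\Phi).
\]
\end{prop}

\begin{proof}
For $a,c\in F$ choose $x_c\in B$, and put
\[
\Phi^\sharp(a,c)=\int_{\A_K}\Phi(x_c+k)\psi(a\nu(k))\,dk .
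\]
Poisson summation along $K$ gives $\sum_x\Phi(x)=\sum_{a,c}\Phi^\sharp(a,c)$, a finite sum. By Lemma \ref{lem:c}(2), replacing $\Phi$ by $\Phi(\tau^{-1}\cdot\tau)$ multiplies $\Phi^\sharp(a,c)$ by $\chi_{ac}(\nu(\tau))$. So the left side equals
\[
2\sum_{ac\in\wp(F)}\Phi^\sharp(a,c).
\]

The elements $n^-(c)n(b)$ and $wn(b)$, with $b,c\in F$, represent $A(F)\backslash G(F)$. By Lemma \ref{lem:ell} and $\prod_v\epsilon(B_v)=1$, the right side equals
\[
\sum_{b,c}\Phi^\sharp(b+b^2c,c)+\sum_b\Phi^\sharp(b,0).
\]
For $c\neq0$, the equation $a=b+b^2c$ reads $ac=bc+(bc)^2$. It has two solutions if $ac\in\wp(F)$, and none otherwise. Each term $\Phi^\sharp(a,0)$ also occurs twice. The two sides therefore agree.
\end{proof}

\subsection{The Shimizu lift}

Let $\sigma=\pi^B$ and $\varphi\in V_\pi^S$. Let $\Phi=\prod\Phi_v$, where $\Phi_v=1_{\OO_v}$ for $v\notin S$ and $\Phi_v\in C_c^\infty(B_v^\times)$ for $v\in S$. Define a function on $[H]\times[H]$ by
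\[
\KK(h_1,h_2)=\int_{[\SL_2]}\theta_\Phi(g\,t(a),h_1,h_2)\,\overline{\varphi(g\,t(a))}\,dg,\qquad a=\nu(h_1)/\nu(h_2).
\]
With our choice of volumes,
\begin{equation}\label{eq:fubini}
\int_{[G]}f=\int_{[T]}\int_{[\SL_2]}f(g\,t(\nu(\tau)))\,dg\,d\tau,\qquad
\int_{[H]}f=\int_{[T]}\int_{[B^1]}f(y\tau)\,dy\,d\tau .
\end{equation}

The following is a version of Shimizu's theorem \cite{Shi}. We include a proof, because we need it in characteristic two and with its constant.

\begin{prop}\label{prop:shimizu}
Define the operator
\[
M=\int_{B_S^\times}\Phi_S(x)\,\overline{W_\varphi(t(\nu(x)))}\,\sigma(x)\,\frac{dx}{|\nu(x)|}
\]
on $V_\sigma^S$. With $\phi$ running over an orthonormal basis of $V_\sigma^S$, we have
\[
\KK(h_1,h_2)=\frac{1}{\zeta^S(2)\,d_\pi(S,\psi)^2}\sum_\phi(M\phi)(h_1)\overline{\phi(h_2)} .
\]
\end{prop}

\begin{proof}
Let $\phi_1,\phi_2\in C_c^\infty([H])$ be spherical outside $S$. Define a function on $[G]$, also spherical outside $S$, by
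\[
\vartheta(g)=\int_{[H]}\int_{[B^1]}\theta_\Phi(g,y\sqrt{\det g}\,h,h)\,\overline{\phi_1(y\sqrt{\det g}\,h)}\,\phi_2(h)\,dy\,dh .
\]
By \eqref{eq:fubini},
\begin{equation}\label{eq:adj}
\iint\KK(h_1,h_2)\overline{\phi_1(h_1)}\phi_2(h_2)\,dh_1\,dh_2=\langle\vartheta,\varphi\rangle .
\end{equation}
The $\psi$-Whittaker coefficient of $\theta_\Phi$ is the part of the sum with $\nu(x)=1$. Unfolding this against $[B^1]$ gives
\begin{equation}\label{eq:whit}
W_\vartheta(t(a))=|a|\int_{\nu(x)=a}\Phi(x)\,\langle\phi_2(\,\cdot\,x),\phi_1\rangle\,d^1x,\qquad a\in\A^\times .
\end{equation}
The values at $t(a)g$, for $g\in\SL_2(\A)$, are obtained on replacing $\Phi$ by $\omega(g)\Phi$.

Let $v\notin S$, and let $\mathsf{T}_n$ be the Hecke operator of the integral matrices whose determinant has valuation $n$. In \eqref{eq:whit}, the component $a_v=\varpi^n$ contributes a constant times the operator $q^{-n}\mathsf{T}_n$. On spherical Whittaker functions,
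\[
(\mathsf{T}_1W)(t(\varpi^n))=qW(t(\varpi^{n+1}))+W(t(\varpi^{n-1})),\qquad n\geq0.
\]
Also $\mathsf{T}_{n+1}+q\mathsf{T}_{n-1}=\mathsf{T}_n\mathsf{T}_1$. So applying $\mathsf{T}_1$ to $\vartheta$, to $\phi_1$ or to $\phi_2$ has the same effect on $W_\vartheta$, and hence on $\langle\vartheta,\varphi\rangle$.

By \eqref{eq:adj}, $\KK$ is then a Hecke eigenfunction in each variable, with the eigenvalues of $\pi$. If $B$ is split, its constant terms vanish, since these eigenvalues are not those of an Eisenstein series. Strong multiplicity one now gives $\KK\in V_\sigma^S\otimes\overline{V_\sigma^S}$ in all cases.

It remains to compute \eqref{eq:adj} for $\phi_1,\phi_2\in V_\sigma^S$. In this case $\vartheta$ is cuspidal. Indeed, its constant term comes from the $x$ with $\nu(x)=0$. The left stabilizer of such an $x$ in $B^1$ is either $B^1$ or a maximal unipotent subgroup, and the period of $\phi_1$ over it vanishes. By the Hecke relation above, $\vartheta\in V_\pi^S$. Finally \eqref{eq:dpi} and \eqref{eq:whit} give
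\[
d_\pi(S,\psi)^2\langle\vartheta,\varphi\rangle=\zeta^S(2)^{-1}\langle M\phi_2,\phi_1\rangle . \qedhere
\]
\end{proof}

\section{The Local Identities}\label{sec:local}

\subsection{An arbitrary place in characteristic two}

Fix an $F_v$-linear complement of $K_v$ in $B_v$, and take $x_c$ in it. For ideals $\mathfrak{a},\mathfrak{c}\subset\mathfrak{p}$ define
\[
\Phi_{\mathfrak{a},\mathfrak{c}}(k+x_c)=\frac{1_{1+\mathfrak{a}}(\nu(k))\,1_{\mathfrak{c}}(c)}{\vol(\mathfrak{a})\vol(\mathfrak{c})}.
\]
This function has integral $1$, and its support shrinks to $1\in B_v$ as the two ideals shrink.

\begin{lem}\label{lem:sign}
Let $W$ be a Whittaker function of $\pi_v$ with $W(1)=1$. If $\mathfrak{a}$ is small enough, and $\mathfrak{c}$ is small enough in terms of $\mathfrak{a}$, then
\[
\int_{G(F_v)}\ell(\rho(g)\Phi_{\mathfrak{a},\mathfrak{c}})\,\overline{W(g)}\,dg=1+\epsilon(B_v)\epsilon(\pi_v).
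\]
\end{lem}

\begin{proof}
The integral equals $\iint I(c,b)\,db\,dc$, where
\[
I(c,b)=\ell\big(\rho(n^-(c)n(b))\Phi_{\mathfrak{a},\mathfrak{c}}\big)\,\overline{Z\big(\pi_v(n^-(c)n(b))W\big)} .
\]
For $c\neq0$ we have $wn^-(c)=s(c)n^-(c)n(1/c)$. Both $\ell$ and $Z$ are $A$-invariant, and they transform under $w$ by $\epsilon(B_v)$ and $\epsilon(\pi_v)$. Therefore
\begin{equation}\label{eq:sym}
I(c,b+1/c)=\epsilon(B_v)\epsilon(\pi_v)\,I(c,b).
\end{equation}

Let $\Lambda$ be the fractional ideal dual to $\mathfrak{a}$. By \eqref{eq:ell}, the first factor of $I(c,b)$ is
\[
\vol(\mathfrak{c})^{-1}\,1_{\mathfrak{c}}(c)\,1_\Lambda(b+b^2c)\,\psi\big(b+b^2c+b\nu(x_c)\big).
\]
Assume that $\mathfrak{c}\Lambda\subset\mathfrak{p}$. On the support we then have $bc(1+bc)\in\mathfrak{p}$. So one of $bc$ and $1+bc$ lies in $\mathfrak{p}$, and the other is a unit. It follows that $b$ lies in one of the disjoint sets $\Lambda$ and $1/c+\Lambda$. By \eqref{eq:sym}, it suffices to show that $\Lambda$ contributes $1$.

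Since $\Lambda$ is compact, for small $\mathfrak{c}$ we have
\[
I(c,b)=\vol(\mathfrak{c})^{-1}\psi(b)\,\overline{Z(\pi_v(n(b))W)},\qquad(c,b)\in\mathfrak{c}\times\Lambda .
\]
The integral of this over $\mathfrak{c}\times\Lambda$ is $\vol(\Lambda)\int_{1+\mathfrak{a}}\overline{W(t(a))}\,da$. For small $\mathfrak{a}$ it equals $1$.
\end{proof}

\subsection{An arbitrary place in odd characteristic}

We return to the notation of \S\ref{sec:odd}. For local Schwartz functions $\Phi,\Phi'$ put $f(h)=\langle\Phi,\omega(h)\Phi'\rangle$, where $h\in G(F_v)$. The Cartan decomposition gives $f(h)\ll|\det h|/\|h\|^2$, with $\|h\|$ the largest absolute value of an entry. In particular
\begin{equation}\label{eq:fbound}
f(n(b)t(a)k)\ll|a|\max(1,|a|,|b|)^{-2},\qquad k\in G(O_v).
\end{equation}
Consequently $f$ is integrable against the matrix coefficients and the Whittaker functions of $\pi_v$. So $\pi_v(f)$ is defined on smooth vectors, and it acts on Whittaker functions by the usual integral.

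\begin{lem}\label{lem:oddlocal}
For every Whittaker function $W$ of $\pi_v$,
\[
\int_{N\backslash\SL_2}\mu_1(\omega(g)\Phi)\int_G\overline{\omega(g,h)\Phi'(\delta)}\,W(h)\,dh\,dg=\int_Gf(h)W(h)\,dh .
\]
\end{lem}

\begin{proof}
On the left, $g$ is confined to a compact set modulo $N$, and $h$ to a compact set modulo $A$. So the integral converges absolutely. For $n(b)\in G$ we have $\int\omega(n(b))\Phi'(\delta)\psi(-b)\,db=\mu_1(\Phi')$. Hence the left side is $\int_{N\backslash G}W(h)J_h(1)\,dh$, where
\[
J_h(u)=\int_{N\backslash\SL_2}\mu_u(\omega(g)\Phi)\,\overline{\mu_u(\omega(g,h)\Phi')}\,dg .
\]

The function $J_h$ is locally constant on $F_v^\times$. Compute the inner product in the model $\widehat\Phi$, using the unitarity of the unary Weil representation. This shows that $J_h$ is integrable and that
\[
f(n(b)h)=\int J_h(u)\psi(-bu)\,du .
\]
By \eqref{eq:fbound} Fourier inversion applies, so $J_h(1)=\int f(n(b)h)\psi(b)\,db$. The lemma follows.
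\end{proof}

\subsection{Unramified computations}\label{sec:unr}

Let $v\notin S$. Let $q^{j/2}\lambda_j$ be the eigenvalue of $\mathsf{T}_j$ on $\pi_v$, and put $\lambda=\lambda_1$. Let $\Xi(d)$ be the value of the spherical function at distance $d$ in the tree. Thus
\[
\Xi(1)=\frac{\sqrt q\,\lambda}{q+1},\qquad\Xi(2)=\frac{q\lambda^2-q-1}{q(q+1)} .
\]
Put
\[
\kappa_v=\frac{\zeta_v(2)}{L(\pi_v,\Ad,1)}=\frac{(q+1)^2-q\lambda^2}{q(q+1)} .
\]
Direct calculation gives, for an unramified character $\chi$ with $\chi^2=1$,
\begin{equation}\label{eq:kappa}
1-\Xi(2)=\kappa_v,\qquad1+\chi(\varpi)\Xi(1)=\kappa_vL(\pi_v\otimes\chi,1/2).
\end{equation}
Also $(1-q^{-1})\sum_j\lambda_j^2q^{-j}=\kappa_v^{-1}$. By \eqref{eq:dpi} this means that
\begin{equation}\label{eq:enlarge}
d_\pi(S\cup\{v\},\psi)^2=\kappa_v^{-1}d_\pi(S,\psi)^2 .
\end{equation}

\subsubsection*{Characteristic two}
Let $T_n$ be the image of $R_n^\times$ in $T(F_v)$. It is the stabilizer of the vertex $R_n$, and its volume is $q^{-n}$. Modulo squares, $\nu(T_0)=O^\times$ and $\nu(T_n)=1+\mathfrak{p}^{2n}$ for $n\geq1$. The residue field is perfect, so each element of these groups is a square modulo $1+\mathfrak{p}^{2n+1}$. Hence the conductor exponent of $\chi_D$ is an even number $2n_v$, and $\xi_D$ is trivial on $T_n$ exactly when $n\geq n_v$.

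Every lattice in $K_v$ is a $K_v^\times$-multiple of some $R_n$. So $H(F_v)$ is the union of the sets $T(F_v)g_n\OO_v^\times$. The vertices $R_0,R_1,\dots$ form a ray. For $j<n$, an element of $T_j\smallsetminus T_{j+1}$ moves $R_n$ a distance $2(n-j)$. An element outside $T_0$ moves it a distance $2n+1$.

Let $\phi^\circ$ be the spherical unit vector, and suppose that $n=n_v\geq1$. Then $\xi_D$ has integral zero over $T(F_v)$ and over each $T_j$ with $j<n$. Only $T_n$ and $T_{n-1}\smallsetminus T_n$ contribute to $m_v$, and we obtain
\begin{equation}\label{eq:ramtwo}
m_v(g_n\phi^\circ,D)=q^{-n}(1-\Xi(2))=q^{-n}\kappa_v .
\end{equation}

\subsubsection*{Odd characteristic}
Let $\Phi=\Phi'=1_{V(O)}$. Then $f(h)=q^{-d}$ at distance $d$. By the generating series of the Hecke operators,
\begin{equation}\label{eq:unrf}
\int_Gf(h)\Xi(h)\,dh=\frac{L(\pi_v,1/2)}{\zeta_v(2)^2}.
\end{equation}

\section{Proof of Theorem \ref{thm:basic} and Theorem \ref{thm:twist}}\label{sec:proofs}

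\subsection{Proof of Theorem \ref{thm:basic} in characteristic two}

At first let $B$ be any algebra for which $\sigma=\pi^B$ exists, and make no assumption on $L(\pi,1/2)$. Put $P(\phi)=\int_{[T]}\phi$. By Lemma \ref{lem:gelfand}, the $T(F_S)$-invariants in $V_\sigma^S$ are spanned by one vector $e$, which we take to be a unit vector or zero. Then
\begin{equation}\label{eq:proj}
P(\phi)=P(e)\langle\phi,e\rangle,\qquad m_S(\phi,0)=2^{|S|}|\langle\phi,e\rangle|^2,\qquad\phi\in V_\sigma^S .
\end{equation}
We claim that
\begin{equation}\label{eq:core}
|P(e)|^2=d_\pi(S,\psi)^2\,L^S(\pi,1/2)\prod_{v\in S}\big(1+\epsilon(B_v)\epsilon(\pi_v)\big).
\end{equation}

Choose a pure tensor $\varphi\in V_\pi^S$ with $W_\varphi(1)=1$. For $v\in S$ take $\Phi_v=\Phi_{\mathfrak{a},\mathfrak{c}}$ as in Lemma \ref{lem:sign}, with support so small that $Me=e$. We integrate $\KK$ over $[T]\times[T]$ in two ways.

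By Proposition \ref{prop:shimizu} and \eqref{eq:proj}, the integral equals
\[
\frac{|P(e)|^2}{\zeta^S(2)\,d_\pi(S,\psi)^2}.
\]
On the other hand, write the two variables as $(\tau'\tau,\tau)$. By \eqref{eq:fubini} and Proposition \ref{prop:key}, the integral equals
\[
\int_{[G]}\overline{\varphi(g)}\int_{[T]}\sum_{x\in B}\rho(g)\Phi(\tau^{-1}x\tau)\,d\tau\,dg
=\int_{A(F)\backslash G(\A)}\ell(\rho(g)\Phi)\,\overline{\varphi(g)}\,dg .
\]

The function $b\mapsto\ell(\rho(n(b))\Phi_v)$ is the Fourier transform of the restriction of $\Phi_v$ to $K_v$. By the Iwasawa decomposition, $\ell(\rho(g)\Phi_v)$ therefore has compact support modulo $A(F_v)$. For $v\notin S$, the function $\Phi_v$ is $G(O_v)$-invariant and $\OO_v\cap K_v=O_{K_v}$. So in that case $\ell(\rho(g)\Phi_v)$ is the indicator function of $A(F_v)G(O_v)$. Now \eqref{eq:hecke} and Lemma \ref{lem:sign} give \eqref{eq:core}.

If $\epsilon(B_v)=\epsilon(\pi_v)$ for all $v$, then \eqref{eq:proj} and \eqref{eq:core} yield
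\begin{equation}\label{eq:core2}
|P(\phi)|^2=d_\pi(S,\psi)^2\,L^S(\pi,1/2)\,m_S(\phi,0),\qquad\phi\in V_\sigma^S .
\end{equation}
If moreover $L(\pi,1/2)\neq0$, then $P(e)\neq0$, so neither side vanishes identically. Finally, for $\tphi=\phi\cdot(\chi_D\circ\nu)$ we have $W^D_{\tphi}(1)=P(\phi)$ and $m_S(\tphi,D)=m_S(\phi,0)$. This proves the theorem. \qed

\subsection{Proof of Theorem \ref{thm:twist}}

If the signs differ at some place, apply \eqref{eq:core} to $\pi\otimes\chi_D$ and to arbitrarily large sets $S$. It shows that $W^D$ vanishes on $\pi^B$.

Otherwise let $S'=S\cup\{v:n_v>0\}$. Apply \eqref{eq:core2} to $\pi\otimes\chi_D$ and $S'$. This gives
\[
|W^D_{\tphi}(g_D)|^2=d_\pi(S',\psi)^2\,L^{S'}(\pi\otimes\chi_D,1/2)\,m_{S'}(g_D\tphi,D).
\]
At $v\in S'\smallsetminus S$ the local $L$-factor is $1$. The factors $\kappa_v$ in \eqref{eq:enlarge} and \eqref{eq:ramtwo} cancel, and $q_v^{-n_v}$ remains. \qed

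\medskip
To obtain \eqref{eq:example}, take $B=\mathrm{End}_F(K)$ with the orders $\mathrm{End}(O_{K_v})$ at all places. Then $m_S(\varphi,D)=\|\varphi\|^2\prod_{v\in S}(1+\chi_D(\varpi_v)\Xi_v(1))$. Now use \eqref{eq:kappa} and the Rankin--Selberg evaluation $d_\pi(S,\psi)^2=\zeta^S(2)/(2L^S(\pi,\Ad,1))$.

\begin{proof}[Proof of Corollary \ref{cor:nonvan}]
Take $B$ split and fix $v\notin S$. Let $\eta$ be any of the infinitely many ramified quadratic characters of $F_v^\times$. By \eqref{eq:ramtwo}, some nonzero $\phi\in\pi$ transforms by $\eta\circ\nu$ under $T(F_v)$. By weak approximation, $\phi(g)\neq0$ for some $g$ with $g_v=1$. So some Fourier coefficient $W^D_\phi(g)$ is nonzero, and then $\chi_{D,v}=\eta$. Theorem \ref{thm:twist}, applied to a translate of $\phi$ with a larger $S$, gives $L(\pi\otimes\chi_D,1/2)\neq0$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:basic} in odd characteristic}

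Since $D$ is an $S$-unit, $\psi$ and $\psi^D$ have the same self-dual measure on $F_S$. So we may assume that $D=1$.

\begin{prop}\label{prop:rallis}
Let $(\Phi,\varphi)$ and $(\Phi',\varphi')$ be standard, with lifts $\tphi$ and $\tphi'$. Then $\theta^*(\Phi,\tphi')$ has the same Whittaker function as a vector in $\pi$, and
\begin{equation}\label{eq:rallis}
\langle\tphi,\tphi'\rangle=\frac{L^S(\pi,1/2)}{\zeta^S(2)^2}\int_{G(F_S)}\langle\Phi_S,\omega(h)\Phi'_S\rangle\,\langle\pi(h)\varphi',\varphi\rangle\,dh .
\end{equation}
\end{prop}

\begin{proof}
Put $f_S(h)=\langle\Phi_S,\omega(h)\Phi_S'\rangle$ and
\[
\varphi''=\frac{L^S(\pi,1/2)}{\zeta^S(2)^2}\,\pi(f_S)\varphi' .
\]
By \eqref{eq:unrf}, this vector does not change when $S$ is enlarged.

Given $h\in G(\A)$, enlarge $S$ so that $h_v\in G(O_v)$ outside $S$. In \eqref{eq:unf2} the places outside $S$ then contribute $\zeta^S(2)^{-1}$. Insert \eqref{eq:unf1} and apply Lemma \ref{lem:oddlocal} at each $v\in S$. The result is $W_{\theta^*(\Phi,\tphi')}(h)=W_{\varphi''}(h)$. Therefore
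\[
\langle\tphi,\tphi'\rangle=\langle\theta^*(\Phi,\tphi'),\varphi\rangle=\langle\varphi'',\varphi\rangle . \qedhere
\]
\end{proof}

Replace $\Phi$ by $\psi(bQ)\Phi$ in \eqref{eq:rallis}, and fibre $V(F_S)$ by $Q$. For $E\in F_S^\times$, the polarized form of $m_S$ is then
\begin{equation}\label{eq:density}
m_S(\tphi,\tphi',E)=\frac{L^S(\pi,1/2)}{\zeta^S(2)^2}\int_{G(F_S)}\int_{Q(x)=E}\Phi_S(x)\,\overline{\omega(h)\Phi'_S(x)}\,\frac{dx}{dQ}\;\langle\pi(h)\varphi',\varphi\rangle\,dh .
\end{equation}
By Fubini's theorem this converges absolutely for almost all $E$. It then does so for all $E$, since the integrand is invariant under small dilations of $x$.

For $E=1$ the quadric is $A\backslash G$, and $dx/dQ$ is our quotient measure because $|2|_v=1$. By \eqref{eq:dpi},
\[
\int_{F_S^\times}\langle\pi(t(a))\varphi',\varphi\rangle\,d^\times a=d_\pi(S,\psi)^{-2}\,Z_S(W_{\varphi'})\overline{Z_S(W_\varphi)},
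\]
where $Z_S$ is the integral $Z$ taken over $F_S^\times$. So the integral in \eqref{eq:density} is $d_\pi(S,\psi)^{-2}$ times the product of the integral in \eqref{eq:unf1} for $(\Phi,\varphi)$ and the conjugate of that for $(\Phi',\varphi')$. In other words,
\[
W^1_{\tphi}(1)\overline{W^1_{\tphi'}(1)}=d_\pi(S,\psi)^2\,L^S(\pi,1/2)\,m_S(\tphi,\tphi',1).
\]

Since $L(\pi,1/2)\neq0$, the right side of \eqref{eq:unf1} is nonzero for suitable standard data. The lifts of standard data thus span a nonzero invariant subspace of the irreducible $\Mp(F_S)$-module $V^S_{\tpi}$. They therefore span all of it, and the theorem follows. \qed

\section{The Metaplectic Ramanujan Conjecture}\label{sec:ram}

\subsection{The Lindel\"of bound}

By the work of Drinfeld and Deligne (see \cite[Th\'eor\`eme VI.10]{Laf}), every $\pi_v$ is tempered and $L(\pi\otimes\chi,s)$ satisfies the Riemann hypothesis. It is standard that this implies
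\begin{equation}\label{eq:lindelof}
L^S(\pi\otimes\chi,1/2)\ll_{\pi,S,\varepsilon}C(\chi)^\varepsilon .
\end{equation}

We recall the argument. One has $L(\pi\otimes\chi,1/2)=\prod_{j\leq d}(1-z_j)$, where $|z_j|=1$ and $d\ll1+\log C(\chi)$. The Euler product gives $|\sum_jz_j^k|\leq c_k$, with $c_k$ independent of $\chi$. For $0<r<1$ we have $|1-z_j|\leq r^{-1/2}|1-rz_j|$. Hence
\[
\log|L(\pi\otimes\chi,1/2)|\leq\frac d2\log\frac1r+\sum_{k\geq1}\frac{r^k}{k}\min(d,c_k).
\]
For fixed $r$ the last sum is $o(d)$ as $d\to\infty$. Taking $r$ close to $1$ gives \eqref{eq:lindelof}.

\subsection{Proof of Theorem \ref{thm:ram} in characteristic two}

We may assume that $\tphi$ is a pure tensor in $V^S_{\pi^B}$.

Let $v\notin S$, and regard $W=W^D_{\tphi}$ as a function on the tree at $v$. It vanishes at $R_n$ for $n<n_v$. Of the neighbours of $R_n$, there are $q$ which are $T_n$-translates of $R_{n+1}$. The remaining one is $R_{n-1}$ if $n\geq1$, and $\sqrt\varpi R_0$ if $n=0$. The Hecke relation therefore gives
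\begin{equation}\label{eq:shimura}
W(g_{n_v+j})=q^{-j/2}\big(\lambda_j-\chi_D(\varpi)q^{-1/2}\lambda_{j-1}\big)W(g_{n_v}),\qquad j\geq0 .
\end{equation}
Here $\lambda_{-1}=0$, and $\chi_D(\varpi)$ is read as $0$ if $n_v>0$. The factor in \eqref{eq:shimura} is at most $(2j+1)q^{-j/2}$ in absolute value. This is bounded, and it is at most $1$ when $q\geq9$. So it suffices to treat $g\in g_DH(F_S)$.

By Theorem \ref{thm:twist} and \eqref{eq:lindelof}, it remains to prove for $v\in S$ that
\begin{equation}\label{eq:localbound}
m_v(g\tphi_v,D)\ll(n_v+1)^2q^{-n_v}
\end{equation}
uniformly in $g\in H(F_v)$.

If $B_v$ is a division algebra, the local representation is finite-dimensional. Only finitely many characters of $T(F_v)$ occur in it, and \eqref{eq:localbound} is clear.

Suppose that $B_v$ is split, and define $g_n$ and $T_n$ as before. Replacing $\tphi_v$ by one of finitely many translates, we may take $g=g_n$. Let these translates be fixed by the principal congruence subgroup of level $\mathfrak{p}^r$. Since $R_{n+r}=O+\varpi^rR_n$, the group $T_{n+r}$ fixes $g_n\tphi_v$. So $m_v$ vanishes unless $n\geq n_v-r$.

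By temperedness, a matrix coefficient is $O((d+1)q^{-d/2})$ at distance $d$. The distances found in \S\ref{sec:unr} now give
\[
m_v(g_n\tphi_v,D)\ll\sum_{j=0}^nq^{-j}(n-j+1)q^{-(n-j)}\ll(n+1)^2q^{-n}.
\]
This proves \eqref{eq:localbound}. \qed

\subsection{Proof of Theorem \ref{thm:ram} in odd characteristic}

Let $\tpi$ be the given representation. We need only consider those $D$ for which $W^D$ does not vanish on $\tpi$. After rescaling $\psi$, we may assume that $D=1$ is one of them.

By \S\ref{sec:odd}, the $\psi^D$-lift $\pi_D$ of $\tpi$ to $G$ is nonzero, cuspidal and irreducible. Put $\pi=\pi_1$. The unramified theta correspondence and strong multiplicity one give $\pi_D=\pi\otimes\chi_D$. By adjunction, $\Theta(\pi_D,\psi^D)$ is not orthogonal to $\tpi$, and so is isomorphic to it. By \eqref{eq:rallis}, $L(\pi_D,1/2)\neq0$.

Let $p$ be the orthogonal projection of $\tpi$ to $\Theta(\pi_D,\psi^D)$. We claim that $W^D_{p\tphi}=W^D_{\tphi}$. By adjunction and Proposition \ref{prop:rallis}, the form $\tphi-p\tphi$ is orthogonal to the $\psi^D$-lifts of all cusp forms. So each of its lifts to $G$ is orthogonal to all cusp forms. Such a lift also has the same Whittaker function as a cusp form, again by Proposition \ref{prop:rallis}. This Whittaker function must then vanish, and the claim follows from \eqref{eq:unf2}.

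Choose $S$ so that $\tphi\in V^S_{\tpi}$ and the ring of $S$-integers is principal. Multiplying $D$ by a square only translates $g$. So we may assume that $v(D)\in\{0,1\}$ for all $v\notin S$, and then $C(\chi_D)\asymp|D|_S$.

Suppose that $v\notin S$ and $v(D)=1$. We compute $m_v$ for the spherical unit vector $\tphi^\circ$ from the local factors of \eqref{eq:rallis} and \eqref{eq:density}. The set of $x\in V(O_v)$ with $Q(x)=D$ has volume $\zeta_v(2)^{-1}$. Each such $x$ lies in exactly two maximal orders of the matrix algebra, and these are adjacent. By \eqref{eq:unrf} and \eqref{eq:kappa},
\[
m_v(\tphi^\circ,D)=\frac{1+\Xi(1)}{L(\pi_v,1/2)}=\kappa_v .
\]

Apply Theorem \ref{thm:basic} to $\pi_D$, with these places added to $S$. Since $p$ is an intertwining contraction, \eqref{eq:enlarge} gives
\[
|W^D_{\tphi}(g)|^2\leq d_\pi(S,\psi)^2\,L^S(\pi\otimes\chi_D,1/2)\,m_S(\tpi(g)\tphi,D),\qquad g\in\Mp(F_S).
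\]

The function $m_S(\tphi,\cdot)$ is nonnegative, integrable, and invariant under an open subgroup of $F_S^\times$. So $|E|_S\,m_S(\tphi,E)$ is bounded. Moreover
\[
m_S(\tpi(n(b)s(a))\tphi,E)=|a|_S^2\,m_S(\tphi,a^2E).
\]
By the Iwasawa decomposition, $m_S(\tpi(g)\tphi,D)\ll|D|_S^{-1}$ uniformly in $g$. Together with \eqref{eq:lindelof}, this proves the bound for $g\in\Mp(F_S)$.

Finally let $v\notin S$. The spherical Whittaker function vanishes at $s(\varpi^j)$ for $j<0$. For $j\geq0$ it satisfies Shimura's relation
\[
|W(s(\varpi^j))|=q^{-j}\,\big|\lambda_j-\chi_D(\varpi)q^{-1/2}\lambda_{j-1}\big|\,|W(1)| .
\]
As with \eqref{eq:shimura}, this extends the bound to all $g\in\Mp(\A)$. \qed

\begin{thebibliography}{W85}

\bibitem[AT]{AT} S.~A. Altu\u g and J. Tsimerman, \emph{Metaplectic Ramanujan conjecture over function fields with applications to quadratic forms}, Int. Math. Res. Not. (2014); arXiv:1008.0430.

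\bibitem[BR]{BR} A.~I. Badulescu and Ph. Roche, \emph{Global Jacquet--Langlands correspondence for division algebras in characteristic $p$}, Int. Math. Res. Not. (2017).

\bibitem[BM]{BM} E.~M. Baruch and Z. Mao, \emph{Central value of automorphic $L$-functions}, Geom. Funct. Anal. 17 (2007), 333--384.

\bibitem[CQ]{CQ} J. Chai and Z. Qi, \emph{On the Waldspurger formula and the metaplectic Ramanujan conjecture over number fields}, arXiv:1808.05398.

\bibitem[GT]{GT} W.~T. Gan and S. Takeda, \emph{A proof of the Howe duality conjecture}, J. Amer. Math. Soc. 29 (2016), 473--493.

\bibitem[GW]{GW} W.~T. Gan and X. Wan, \emph{Relative character identities and theta correspondence}, in Relative Trace Formulas, Simons Symposia, Springer, 2021.

\bibitem[Ja]{Jac} H. Jacquet, \emph{On the nonvanishing of some $L$-functions}, Proc. Indian Acad. Sci. Math. Sci. 97 (1987), 117--155.

\bibitem[JL]{JL} H. Jacquet and R.~P. Langlands, \emph{Automorphic Forms on $\GL(2)$}, Lecture Notes in Math. 114, Springer, 1970.

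\bibitem[La]{Laf} L. Lafforgue, \emph{Chtoucas de Drinfeld et correspondance de Langlands}, Invent. Math. 147 (2002), 1--241.

\bibitem[LM]{LM} E. Lapid and Z. Mao, \emph{On an analogue of the Ichino--Ikeda conjecture for Whittaker coefficients on the metaplectic group}, Algebra Number Theory 11 (2017); arXiv:1404.2905.

\bibitem[Ne]{Nel} P.~D. Nelson, \emph{Eisenstein series and the cubic moment for $\PGL(2)$}, arXiv:1911.06310.

\bibitem[Qiu]{Qiu} Y. Qiu, \emph{The Whittaker period formula on metaplectic $\SL_2$}, Trans. Amer. Math. Soc. 371 (2019).

\bibitem[Ra]{Ral} S. Rallis, \emph{Injectivity properties of liftings associated to Weil representations}, Compositio Math. 52 (1984), 139--169.

\bibitem[Se]{Ser} J.-P. Serre, \emph{Local Fields}, Graduate Texts in Math. 67, Springer, 1979.

\bibitem[Sh]{Shi} H. Shimizu, \emph{Theta series and automorphic forms on $\GL_2$}, J. Math. Soc. Japan 24 (1972), 638--683.

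\bibitem[W80]{W80} J.-L. Waldspurger, \emph{Correspondance de Shimura}, J. Math. Pures Appl. 59 (1980), 1--132.

\bibitem[W81]{W81} J.-L. Waldspurger, \emph{Sur les coefficients de Fourier des formes modulaires de poids demi-entier}, J. Math. Pures Appl. 60 (1981), 375--484.

\bibitem[W85]{W85} J.-L. Waldspurger, \emph{Sur les valeurs de certaines fonctions $L$ automorphes en leur centre de sym\'etrie}, Compositio Math. 54 (1985), 173--242.

\bibitem[We]{Weil} A. Weil, \emph{Adeles and Algebraic Groups}, Progress in Math. 23, Birkh\"auser, 1982.

\end{thebibliography}

\end{document}
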